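\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\newcommand{\cov}[1][k]{\operatorname{cov}_{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Covering grids with multiplicity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

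\begin{abstract}
How many hyperplanes does it take to cover each nonzero point of a finite grid $k$ times without touching the origin? We answer this question up to an absolute constant factor, for every grid, dimension and multiplicity, over fields of characteristic zero and over prime fields. For a real $n\times\dots\times n$ grid in dimension $d$, the answer is $\Theta(n(d+k\log d))$, which for $k \ge d$ exceeds the Ball--Serra bound by a factor of order $\log d$. For almost all real grids, with arbitrary side lengths, we solve the fractional problem exactly: its value is a coupon collector's expected waiting time. This unifies the results of Clifton and Huang on the hypercube and of Bishnoi, Boyadzhiyska, Das and den Bakker on generic planar grids. Finally, we show that almost all $n\times\dots\times n$ grids need $(1+o(1))(n-1)(d+kH_d)$ hyperplanes as $n$ and $d+k$ tend to infinity at arbitrary rates, where $H_d$ is the harmonic number.
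\end{abstract}

\section{Introduction}

Let $S_1,\dots,S_d$ be finite subsets of a field $\F$. The Alon--F\"uredi Theorem~\cite{AF93}, one of the founding results of the polynomial method, says that it takes exactly $\sum_i(|S_i|-1)$ hyperplanes to cover all points of $S_1\times\dots\times S_d$ except a prescribed one, which must stay uncovered. Much less is understood when the points have to be covered several times. We use the notation of Bishnoi, Boyadzhiyska, Das and den Bakker~\cite{BBDB23} for this problem.

\begin{mydef}
A \emph{grid} is a set $\Gamma=S_1\times\dots\times S_d\subseteq\F^d$, where each $S_i$ is finite, contains $0$, and has at least two elements. A \emph{$k$-cover} of $\Gamma$ is a multiset of affine hyperplanes, none passing through the origin, such that every other point of $\Gamma$ lies on at least $k$ of them. The smallest size of a $k$-cover is denoted by $\cov(\Gamma)$. We write
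\[ S_i^*=S_i\setminus\{0\},\qquad m_i=|S_i^*|,\qquad M=m_1+\dots+m_d .\]
\end{mydef}

Extending work of Jamison~\cite{J77} and Bruen~\cite{B92} in finite geometry, Ball and Serra~\cite{BS09} proved that $\cov(\Gamma)\ge M+(k-1)\max_i m_i$. Taking $k$ copies of a $1$-cover gives $\cov(\Gamma)\le kM$. When all sides have size $n$, these bounds read
\begin{equation}\label{eq:old}
(d+k-1)(n-1)\le\cov(\Gamma)\le kd(n-1),
\end{equation}
and the basic problem in the area is to find out where in this range the truth lies.

The lower bound in~\eqref{eq:old} comes from estimating the degree of a polynomial that is nonzero at the origin and vanishes to order $k$ on the rest of the grid. For large $d$, the least such degree was found by Sauermann and Wigderson~\cite{SW22} for the real hypercube $\{0,1\}^d$, and recently by Huang, Wang and Wang~\cite{HWW26} for the standard grid $\{0,\dots,n-1\}^d$, where it is $d(n-1)+n(k-1)-1$ if $d\ge k-1\ge1$. This approach cannot change the order of magnitude of the lower bound, since reducing modulo the $k$th power of the ideal of the grid always leaves a polynomial of degree at most $d(n-1)+n(k-1)$. The covers of the standard grid constructed in~\cite{HWW26}, on the other hand, have size of order $nk\sqrt d$ when $k\ge d$.

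Linear programming has given sharp results in two special cases. Write $H_d=1+\frac12+\dots+\frac1d$. Clifton and Huang~\cite{CH20} showed that $\cov(\{0,1\}^d)\ge kH_d$ over the reals, with equality for suitably divisible $k$; see~\cite{DDLY23} for refinements. Bishnoi, Boyadzhiyska, Das and den Bakker~\cite{BBDB23} treated the plane. Among other results, they proved that generic planar grids satisfy $\cov(\Gamma)\ge k\big(m_1+\frac{m_2^2}{m_1+m_2}\big)$, again with equality for suitably divisible $k$, and they asked what happens in higher dimensions and over other fields. The method has since been applied to triangular grids~\cite{BCH23} and to half-grids in dimensions two and three~\cite{BN25}.

\medskip

In this paper we address the problem for all dimensions and side lengths. Besides $M$, the answer involves only one other parameter.

\begin{mydef}
Let $\tau_1,\dots,\tau_d$ be independent exponential random variables with means $m_1,\dots,m_d$. The \emph{collection time} of $\Gamma$ is
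\[ C=\E\max_i\tau_i=\sum_{\emptyset\ne I\subseteq[d]}\frac{(-1)^{|I|-1}}{\sum_{i\in I}1/m_i}. \]
\end{mydef}

This is the expected time needed to collect $d$ coupons if the $i$th arrives at rate $1/m_i$. It equals $(n-1)H_d$ when all sides have size $n$, and it equals $m_1+\frac{m_2^2}{m_1+m_2}$ in the plane. If $m_1\ge\dots\ge m_d$, it is within a factor of $3$ of $\max_j m_jH_j$ (Proposition~\ref{prop:C}). Our first theorem gives the order of magnitude of $\cov(\Gamma)$ for every grid in characteristic zero.

\begin{thm}\label{thm:all}
For every $\eps>0$ there is a constant $A_\eps$ such that the following hold for every grid $\Gamma\subseteq\F^d$ and every $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $\F$ has characteristic zero, then $\cov(\Gamma)\ge\max\{M,\frac17kC\}$.
\item Over any field, $\cov(\Gamma)\le(1+\eps)(M+kC)+A_\eps C$.
\end{enumerate}
In particular, in characteristic zero we have $\cov(\Gamma)=\Theta(M+kC)$, with absolute implied constants.
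\end{thm}

Thus, for $d\ge2$, every real or complex grid with sides of size $n$ satisfies
\[ \cov(\Gamma)=\Theta\big(n(d+k\log d)\big), \]
and neither bound in~\eqref{eq:old} has the right order in general. The Ball--Serra bound is asymptotically sharp for $k=o(d/\log d)$, and is too small by an unbounded factor as soon as $k\log d/d\to\infty$. Over prime fields, the only change is that the collection time is capped by the size of the field.

\begin{thm}\label{thm:fields}
Let $\Gamma$ be a grid over a field $\F$ of characteristic $p>0$. Then $\cov(\Gamma)\ge\frac19k\min\{C,p\}$, and if $\F$ has finite order $q$, then $\cov(\Gamma)\le6M+10kq$. In particular, over $\F_p$ we have
\[ \cov(\Gamma)=\Theta\big(M+k\min\{C,p\}\big), \]
with absolute implied constants.
\end{thm}

The factor $\frac17$ in Theorem~\ref{thm:all} cannot be replaced by $1$, as the large standard planar grid has $k$-covers of size $(\sqrt2+o(1))k(n-1)$~\cite{BBDB23}. Such savings, however, need algebraic coincidences between the coordinates.

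\begin{mydef}
A grid over a field of characteristic zero is \emph{algebraically generic} if the $M$ elements of $S_1^*,\dots,S_d^*$ are distinct and algebraically independent over $\mathbb Q$.
\end{mydef}

For any given side lengths, almost every real grid is algebraically generic with respect to Lebesgue measure. For these grids we find the exact constant.

\begin{thm}\label{thm:generic}
If $\Gamma$ is algebraically generic, then $\cov(\Gamma)\ge kC$ for all $k\ge1$. Moreover, there is a positive integer $k_0=k_0(m_1,\dots,m_d)$ such that, whenever $k_0$ divides $k$, every grid with these side lengths satisfies $\cov(\Gamma)\le kC$. For such $k$, algebraically generic grids therefore have $\cov(\Gamma)=kC$.
\end{thm}

A grid with $m_1=\dots=m_d=1$ is a rescaled hypercube, so this case is the theorem of Clifton and Huang. The case $d=2$ is the formula of~\cite{BBDB23}, where it is proved under a weaker genericity assumption. Together with Theorem~\ref{thm:all}(b), the theorem shows that for algebraically generic grids, $\cov(\Gamma)$ is asymptotic to $M$ if $kC/M\to0$ and to $kC$ if $kC/M\to\infty$. In between, one might hope to use the same hyperplanes to meet both the algebraic bound $M$ and the linear programming bound $kC$. Our last theorem shows that, when the sides are equal and long, the two bounds add up instead.

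\begin{thm}\label{thm:additive}
Let $\Gamma\subseteq\F^d$ be an algebraically generic grid with all sides of size $n$. Then, for all $k \ge 1$,
\begin{equation}\label{eq:additive}
\cov(\Gamma)\ge\big(1-8(n-1)^{-1/3}\big)(n-1)\sum_{j=1}^d\max\Big\{1,\frac kj\Big\}.
\end{equation}
Furthermore, as $n\to\infty$ and $d+k\to\infty$, with no relation assumed between the three parameters,
\[ \cov(\Gamma)=(1+o(1))(n-1)(d+kH_d). \]
\end{thm}

The proofs revolve around a random process in which the coordinates of a grid point die at the times $\tau_i$. The expected time that this process spends at each point turns out to solve the fractional covering problem for generic grids and its dual simultaneously. We introduce the process in Section~\ref{sec:lp}. Theorems~\ref{thm:all} and~\ref{thm:fields} are proved in Section~\ref{sec:all}, and Theorems~\ref{thm:generic} and~\ref{thm:additive} in Section~\ref{sec:generic}. We close with some open problems in Section~\ref{sec:conclusion}.

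\section{The linear programming set-up}\label{sec:lp}

Every hyperplane $\Pi$ that avoids the origin has a unique equation $\sum_ia_ix_i=1$, and we write $\supp\Pi=\{i:a_i\ne0\}$. Similarly, $\supp x=\{i:x_i\neq0\}$ for a point $x$. For $I\subseteq[d]$ we let $\Gamma_I=\prod_{i\in I}S_i$. All logarithms are natural.

As in~\cite{CH20,BBDB23}, our lower bounds use weak duality. Given a nonnegative weighting $w$ of $\Gamma\setminus\{\vec0\}$, let $w(P)$ be the total weight of the nonzero grid points in a set $P$. If $w(\Pi)\le\kappa$ for every origin-avoiding hyperplane $\Pi$, then summing $w(\Pi)$ over a $k$-cover gives
\begin{equation}\label{eq:duality}
\cov(\Gamma)\ge k\,w(\Gamma)/\kappa .
\end{equation}

To define our weighting, let $\tau_i$ be exponential with mean $m_i$ and let $\xi_i$ be uniform on $S_i^*$, all of these variables being independent. Coordinate $i$ is \emph{alive} at time $t\ge0$ if $t<\tau_i$. Let $X(t)\in\Gamma$ be the point whose $i$th coordinate is $\xi_i$ if $i$ is alive at time $t$, and $0$ otherwise. From now on, we set
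\[ w(x)=\int_0^\infty\PP(X(t)=x)\,dt\qquad\text{for }x\in\Gamma\setminus\{\vec0\}. \]
The process reaches the origin at time $\max_i\tau_i$, so $w(\Gamma)=C$. Its restriction to the coordinates in $I$ is the corresponding process for $\Gamma_I$. Hence the weight of a hyperplane $\Pi$ can be computed in $\Gamma_{\supp\Pi}$.

Write $\lambda_i=1/m_i$ and $\lambda(T)=\sum_{i\in T}\lambda_i$. The set of living coordinates is a Markov chain. It stays in a nonempty state $T$ for an exponential time of mean $1/\lambda(T)$, and then loses the element $i\in T$ with probability $\lambda_i/\lambda(T)$. If $\pi(T)$ is the probability that the chain visits $T$, then every point $x$ with support $T$ has
\begin{equation}\label{eq:weight}
w(x)=\frac{\pi(T)}{\lambda(T)}\prod_{i\in T}\lambda_i .
\end{equation}
In particular, the weights are rational and depend only on the side lengths.

We will use the following consequence of memorylessness twice. Given a nonempty set $T$, let $i$ be its last member to die, and let $\sigma$ be the largest of the other $\tau_j$ with $j\in T$ (or $0$, if $|T|=1$). Then $i$ is the only living member of $T$ during $[\sigma,\tau_i)$, and
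\begin{equation}\label{eq:gap}
G=(\tau_i-\sigma)/m_i\quad\text{is exponential with mean }1 .
\end{equation}

The same weights also give a fractional cover. To each $h\in\Gamma\setminus\{\vec0\}$ we associate the origin-avoiding hyperplane
\[ \Pi_h=\Big\{x:\sum_{i\in\supp h}x_i/h_i=1\Big\}. \]
Over any field,
\begin{equation}\label{eq:isolate}
x\in\Pi_h\quad\text{whenever}\quad\supp x\cap\supp h=\{i\}\ \text{ and }\ x_i=h_i .
\end{equation}

\begin{prop}\label{prop:primal}
Every $x\in\Gamma\setminus\{\vec0\}$ satisfies $\sum_{h:\,x\in\Pi_h}w(h)\ge1$.
\end{prop}

\begin{proof}
The sum is the expected amount of time for which $x\in\Pi_{X(t)}$. Define $i$ and $\sigma$ as above for $T=\supp x$. Given all the $\tau_j$, we have $\xi_i=x_i$ with probability $1/m_i$, and in that case $x\in\Pi_{X(t)}$ throughout $[\sigma,\tau_i)$ by~\eqref{eq:isolate}. The sum is therefore at least $\E G=1$.
\end{proof}

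Finally, we record the size of the collection time.

\begin{prop}\label{prop:C}
If $m_1\ge\dots\ge m_d$ and $L=\max_jm_jH_j$, then $L\le C\le3L$.
\end{prop}

\begin{proof}
The maximum of $j$ independent exponentials of mean $m_j$ has mean $m_jH_j$, and it is stochastically dominated by $\max\{\tau_1,\dots,\tau_j\}$. This gives the lower bound. Since $H_j\ge\log(j+1)$, we also have
\[ C\le2L+\sum_j\E(\tau_j-2L)^+=2L+\sum_jm_je^{-2L/m_j}\le2L+\sum_j\frac{L}{(j+1)^2}\le3L.\qedhere \]
\end{proof}

\section{Arbitrary grids}\label{sec:all}

We prove the lower bounds of Theorems~\ref{thm:all} and~\ref{thm:fields} in Section~\ref{sec:lower}, and construct the matching covers in Section~\ref{sec:upper}.

\subsection{Lower bounds}\label{sec:lower}

Let $p$ denote the characteristic of $\F$, with the convention that $p=\infty$ and $1/p=0$ in characteristic zero. We need an anticoncentration inequality. For real variables, estimates of this shape go back to Kesten~\cite{K69}. As we want a version for all fields with an explicit constant, we include a proof, which follows the level set method of Hal\'asz~\cite{H77}. It uses Kneser's theorem (see~\cite[Theorem 5.5]{TV06}) in its iterated form: if $B$ is a nonempty subset of a finite abelian group and $K$ is the stabiliser of the $\ell$-fold sumset $\ell B$, then $|\ell B|\ge\ell|B|-(\ell-1)|K|$.

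\begin{lem}\label{lem:anti}
Let $\zeta_1,\dots,\zeta_r$ be independent, with $\zeta_i$ uniform on a subset of $\F$ of size $n_i\ge2$. Then, for every $c\in\F$,
\[ \PP(\zeta_1+\dots+\zeta_r=c)\le\min\Big\{1,\frac7{\sqrt r}\Big\}\cdot\frac1r\sum_{i=1}^r\frac1{n_i}+\frac1p . \]
\end{lem}

\begin{proof}
Conditioning on all but one of the variables bounds the probability by $\min_i1/n_i$, so we may assume $r\ge50$. Let $W$ be the additive group generated by $c$ and the $r$ sets. In characteristic zero, $W$ is free abelian of finite rank. Reduction modulo a large prime is then injective on each of the sets and cannot decrease the probability, and we can let this prime tend to infinity. Thus it suffices to treat the case when $p$ is finite and $W$ is a finite vector space over $\F_p$.

For a character $\chi$ of $W$, let $\varphi_i(\chi)=|\E\chi(\zeta_i)|$. By Fourier inversion and the AM--GM inequality, the probability is at most $\E_\chi\prod_i\varphi_i\le\frac1r\sum_i\E_\chi\varphi_i^r$, where $\chi$ is a uniformly random character. Dropping the index $i$, we need to show that
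\begin{equation}\label{eq:moment}
\E_\chi\varphi^r\le\frac7{n\sqrt r}+\frac1p .
\end{equation}

By Parseval's identity, $\E_\chi\varphi^2=1/n$. Let $\zeta'$ be an independent copy of $\zeta$, and put
\[ \rho(\chi)=\big(1-\varphi(\chi)^2\big)^{1/2}=\big(\tfrac12\E|1-\chi(\zeta-\zeta')|^2\big)^{1/2}. \]
The triangle inequality gives $\rho(\chi\chi')\le\rho(\chi)+\rho(\chi')$. Let $B_y=\{\chi:\rho(\chi)\le y\}$, and let $\beta(y)$ be its density in the dual group. Markov's inequality gives $\beta(2/3)\le\frac9{5n}<1$.

For $0<y\le2/3$, set $\ell=\lfloor\frac2{3y}\rfloor\ge\frac1{3y}$. The $\ell$-fold sumset of $B_y$ in the dual group is nonempty and contained in $B_{2/3}$. Its stabiliser is therefore a proper subgroup, and so has density at most $1/p$. By Kneser's theorem,
\[ \beta(y)\le\frac{\beta(2/3)}{\ell}+\frac1p\le\frac{27y}{5n}+\frac1p . \]
Since $\varphi^r\le e^{-r\rho^2/2}=\int_\rho^\infty rye^{-ry^2/2}\,dy$, the characters in $B_{2/3}$ contribute at most
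\[ \int_0^\infty\Big(\frac{27y}{5n}+\frac1p\Big)rye^{-ry^2/2}\,dy=\frac{27}{5n}\sqrt{\frac\pi{2r}}+\frac1p\le\frac{6.8}{n\sqrt r}+\frac1p \]
to $\E_\chi\varphi^r$. The other characters have $\varphi^2<5/9$, and contribute at most $(5/9)^{(r-2)/2}/n\le0.2/(n\sqrt r)$. This proves~\eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a) and Theorem~\ref{thm:fields} (lower bound)]
The bound $\cov(\Gamma)\ge M$ holds over every field by the Alon--F\"uredi Theorem. Lemma~\ref{lem:anti} needs at least two values in each coordinate, so we modify our process slightly. Let $n_i=m_i+1$, let $\tilde\tau_i$ be exponential with mean $n_i$, and let $\tilde\xi_i$ be uniform on all of $S_i$. Define a weighting $\tilde w$ of $\Gamma\setminus\{\vec0\}$ in the same way as $w$, using these variables.

The total weight is $\tilde w(\Gamma)=\E\max_iY_i$, where $Y_i=\tilde\tau_i\one[\tilde\xi_i\ne0]$. For every $u\ge0$,
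\[ \E\max\{u,Y_i\}=u+m_ie^{-u/n_i}\ge u+m_ie^{-u/m_i}=\E\max\{u,\tau_i\}. \]
Replacing the $Y_i$ by the $\tau_i$ one at a time, we deduce that $\tilde w(\Gamma)\ge C$.

Now let $\Pi$ be the hyperplane $\sum_ia_ix_i=1$, with support $I$. For nonempty $T\subseteq I$, let $\tilde\pi(T)$ be the probability that $T$ is at some time the set of living coordinates in $I$, and let $\nu(T)=\sum_{i\in T}1/n_i$. Then
\begin{equation}\label{eq:wtilde}
\tilde w(\Pi)=\sum_{\emptyset\ne T\subseteq I}\frac{\tilde\pi(T)}{\nu(T)}\,\PP\Big(\sum_{i\in T}a_i\tilde\xi_i=1\Big).
\end{equation}
Exactly one set of each size is visited, so $\sum_{|T|=r}\tilde\pi(T)=1$ for $1 \le r\le|I|$. Also, $\sum_T\tilde\pi(T)/\nu(T)=\E\max_{i\in I}\tilde\tau_i\le2C$, because $n_i\le2m_i$. Lemma~\ref{lem:anti} now gives
\[ \tilde w(\Pi)\le\sum_{r\ge1}\frac1r\min\Big\{1,\frac7{\sqrt r}\Big\}+\frac{2C}p\le H_{49}+7\int_{49}^\infty y^{-3/2}\,dy+\frac{2C}p\le7+\frac{2C}p . \]
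By~\eqref{eq:duality}, we have $\cov(\Gamma)\ge k/(7/C+2/p)$. This equals $kC/7$ in characteristic zero, and is always at least $\frac19k\min\{C,p\}$.
\end{proof}

The factor of $7$ disappears if the planar faces of the grid have no rich lines other than the obvious ones.

\begin{cor}\label{cor:poor}
Let $\Gamma$ be a grid in characteristic zero with all sides of size $n$. Suppose that, for all $i\ne j$ and all nonzero $a,b\in\F$, the line $ax+by=1$ contains at most $\Delta$ points of $S_i\times S_j$. If $n\to\infty$ and $\Delta=o(n)$, then $\cov(\Gamma)\ge(1-o(1))k(n-1)H_d$, uniformly in $d$ and $k$.
\end{cor}

\begin{proof}
Consider a set $T$ in~\eqref{eq:wtilde} of size at least two, and condition on all but two of the summands. With probability at most $1/n$ the conditioned summands add up to $1$, and then the conditional probability is at most $1/n$. Otherwise it is at most $\Delta/n^2$. Hence the probability in~\eqref{eq:wtilde} is at most $(\Delta+1)/n^2$, and
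\[ \tilde w(\Pi)\le1+\sum_{r\ge2}\frac1r\min\Big\{\frac{\Delta+1}n,\frac7{\sqrt r}\Big\}=1+o(1) \]
by dominated convergence. The result follows from~\eqref{eq:duality}.
\end{proof}

By Theorem~\ref{thm:all}(b), this bound is asymptotically sharp when $kH_d/d\to\infty$. It applies, for instance, to the real grid of squares $\{0,1,4,\dots,(n-1)^2\}^d$, whose planar version was treated in~\cite{BBDB23}. Indeed, the curve $ax^2+by^2=1$ meets $[0,n]^2$ in a strictly convex arc, which contains $O(n^{2/3})$ integer points by Jarn\'ik's theorem~\cite{J26}.

\subsection{Constructions}\label{sec:upper}

Rounding up the weights in Proposition~\ref{prop:primal} could cost as many as $|\Gamma|$ extra hyperplanes, and sampling hyperplanes independently would require a union bound over too many points. We will instead sample whole runs of the process, arranged so that many points are handled together. Points of large support are dealt with separately, using the next lemma. It is a multiple-hit version of the standard random construction of selective families~\cite{KG85,CMS03}.

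\begin{lem}\label{lem:select}
Let $D$ be a finite set and let $b,k\ge1$ be integers. There is a multiset of at most $130b(2^{-b}|D|+bk)$ subsets of $D$ such that every $T\subseteq D$ with $4^{-b}k\le|T|\le k$ meets at least $k$ of them in exactly one element.
\end{lem}

\begin{proof}
Let $z=2^{-b}|D|+bk$. The number of subsets of $D$ of size at most $k$ is at most $2^{bk}(1+2^{-b})^{|D|}<e^z$. Fix $u\in\{k,k/2,\dots,k/2^{2b-1}\}$ with $u\ge1$, and sample $\lceil64z\rceil$ independent sets, each containing every element of $D$ independently with probability $\frac1{2u}$.

If $u/2\le|T|\le u$, a sampled set meets $T$ exactly once with probability at least $\frac{|T|}{2u}(1-\frac{|T|}{2u})\ge\frac18$. By Chernoff's bound, the probability that fewer than $4z$ of the sets do so is at most $e^{-z}$. As $4z\ge k$, some outcome works for all these $T$. Taking the union over the at most $2b$ values of $u$ uses at most $130bz$ sets.
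\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
We may assume $\eps\le1/8$, and it suffices to construct a $k$-cover of size $(1+O(\eps))(M+kC)+O_\eps(C)$. Let $Q=\lceil1/\eps\rceil$, and choose $b_0=b_0(\eps)\ge1$ so large that
\begin{equation}\label{eq:b0}
\sum_{b\ge b_0}260b^22^{-b}\le\eps\qquad\text{and}\qquad\sum_{b\ge b_0}4^{-b}(2^{b+1}+\log Q)\le\eps^2 .
\end{equation}
Since $m_i\le C$ for all $i$, the sets
\[ D_b=\{i:2^{-b-1}C<m_i\le2^{-b}C\},\qquad b=0,1,2,\dots, \]
partition $[d]$. Writing $d_b=|D_b|$, we have
\begin{equation}\label{eq:db}
2^{-b}Cd_b\le2M\qquad\text{and}\qquad\log(d_b+1)\le H_{d_b}\le2^{b+1},
\end{equation}
where the last inequality follows from Proposition~\ref{prop:C}. Call a nonzero point $x\in\Gamma$ \emph{heavy} if $|\supp x\cap D_b|\ge4^{-b}k$ for some $b\ge b_0$, and \emph{light} otherwise.

\medskip
\noindent\emph{Heavy points.}
We take the following hyperplanes:
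\begin{enumerate}[label=(\roman*)]
\item the hyperplane $x_i=s$, for every $i\in[d]$ and $s\in S_i^*$;
\item for every $b\ge b_0$ and every nonempty set $R$ given by Lemma~\ref{lem:select} for $D_b$, a collection of $\max_{i\in R}m_i$ hyperplanes $\Pi_h$ with $\supp h=R$, chosen so that for each $i\in R$ the coordinate $h_i$ takes every value in $S_i^*$.
\end{enumerate}
Points with at least $k$ nonzero coordinates are covered $k$ times by (i). All other heavy points are covered $k$ times by (ii), in view of~\eqref{eq:isolate}. By~\eqref{eq:b0} and~\eqref{eq:db}, the number of hyperplanes used is at most
\[ M+\sum_{b\ge b_0}130b(2^{-b}d_b+bk)2^{-b}C\le M+\sum_{b\ge b_0}260b^22^{-b}(M+kC)\le M+\eps(M+kC). \]

\medskip
\noindent\emph{Light points.}
Write $S_i^*=\{s_{i,0},\dots,s_{i,m_i-1}\}$, and say that $s_{i,r}$ lies in \emph{block} $\lfloor Qr/m_i\rfloor$. There are at most $Q$ blocks in each coordinate, and two indices in the same block differ by less than $m_i/Q$. The \emph{type} of a point records its support and the block of each nonzero coordinate.

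By~\eqref{eq:db}, the number of possibilities for a type on $\bigcup_{b<b_0}D_b$ is at most some constant $B=B(\eps)$. For a light point and $b\ge b_0$, there are at most $(Qd_b+1)^{4^{-b}k}$ possibilities on $D_b$. Using~\eqref{eq:db} and~\eqref{eq:b0}, we see that the light points have at most $Be^{\eps^2k}$ types.

We define a random \emph{batch} of hyperplanes. Independently sample the times $\tau_i$, a uniform offset $U\in[0,1)$, and uniform phases $\phi_i\in\Z/m_i\Z$. For each integer $j\ge0$ with $U+j<\max_i\tau_i$, the batch contains the hyperplane $\Pi_h$ given by
\[ h_i=\begin{cases}s_{i,\,(j+\phi_i)\bmod m_i}&\text{if }U+j<\tau_i,\\0&\text{otherwise.}\end{cases} \]
We say that this hyperplane is produced at time $U+j$. The expected size of a batch is $C$.

Fix a type, with support $T\neq\emptyset$, and let $i$, $\sigma$ and $G$ be as in~\eqref{eq:gap}. Let $r$ be the smallest index in the block that the type prescribes for coordinate $i$. Let $Z$ be the number of integers $j$ such that
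\[ j+\phi_i\equiv r\pmod{m_i}\qquad\text{and}\qquad\sigma\le U+j<\tau_i-m_i/Q . \]
If $x$ has this type and $x_i=s_{i,r'}$, then for each such $j$ the time $U+j+(r'-r)$ lies in $[\sigma,\tau_i)$. By~\eqref{eq:isolate}, the hyperplane produced at that time contains $x$. Hence the batch covers \emph{every} point of this type at least $Z$ times.

Given $\tau_1,\dots,\tau_d$, the times $U+j$ with $j+\phi_i\equiv r$ form a uniformly random translate of $m_i\Z$. It follows that
\[ \E Z=\E(G-1/Q)^+=e^{-1/Q}\ge1-\eps\qquad\text{and}\qquad\E Z^2\le\E(G+1)^2=5, \]
and so $\E e^{-\eps Z}\le1-\eps\E Z+\frac12\eps^2\E Z^2\le e^{-\eps(1-4\eps)}$. Now take
\[ K=\Big\lceil\frac{(1+\eps)k+\eps^{-1}\log(2B/\eps)}{1-4\eps}\Big\rceil \]
independent batches. By Markov's inequality and a union bound over the types, the probability that some light point is covered fewer than $k$ times is at most
\[ Be^{\eps^2k}\cdot e^{\eps k-\eps(1-4\eps)K}\le\eps/2 . \]
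The probability that the batches contain more than $(1+\eps)KC$ hyperplanes in total is at most $1/(1+\eps)<1-\eps/2$. Thus the light points can be covered $k$ times with at most $(1+\eps)KC=(1+O(\eps))kC+O_\eps(C)$ hyperplanes. Adding those used for the heavy points completes the proof.
\end{proof}

Over a small field we can save hyperplanes by using whole parallel classes.

\begin{proof}[Proof of Theorem~\ref{thm:fields} (upper bound)]
We again start with the $M$ hyperplanes $x_i=s$, after which only points with fewer than $k$ nonzero coordinates remain. There are at most $q^k\sum_{j\le k}\binom dj\le q^{2k}(1+1/q)^d\le q^{2k}e^{d/q}$ of these.

Choose $L=9k+\lceil5d/q\rceil$ independent uniformly random linear forms on $\F^d$. For each nonzero form $f$ among them, add the hyperplanes $f(x)=c$ for all $c\ne0$. If $Z$ is the number of forms that do not vanish at a given point $x\ne\vec0$, then $x$ lies on $Z$ of the new hyperplanes, and
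\[ \PP(Z<k)\le q^k\,\E q^{-Z}=q^k\Big(\frac{2q-1}{q^2}\Big)^L\le q^{k-L/3}. \]
Here we used that $(2q-1)/q^2\le q^{-1/3}$ for all integers $q\ge2$. The probability that we fail to obtain a $k$-cover is thus at most $(eq^{-5/3})^{d/q}<1$. Since $d\le M$, the cover has size at most $M+qL\le6M+10kq$.

The estimate over $\F_p$ follows by combining the two bounds of the theorem with Theorem~\ref{thm:all}(b) and the inequality $\cov(\Gamma)\ge M$.
\end{proof}

\section{Generic grids}\label{sec:generic}

Throughout this section, $\F$ has characteristic zero. We prove Theorem~\ref{thm:generic} in Section~\ref{sec:exact} and Theorem~\ref{thm:additive} in Section~\ref{sec:sum}.

\subsection{The exact bound}\label{sec:exact}

Our aim is to show that $w(\Pi)\le1$ for every origin-avoiding hyperplane $\Pi$. In the plane, a line that is not parallel to an axis contains at most two points of an algebraically generic grid. In dimension $d$, a hyperplane of full support can contain exponentially many, as the grid contains many hypercubes. We will show that these intersections nonetheless have the following structure. We regard a function on $S_i$ as a function on $\Gamma$ that depends only on the $i$th coordinate.

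\begin{mydef}
A set $P\subseteq\Gamma$ is \emph{rigid} if there are functions $f_i:S_i\to\F$ for $i\in[d]$, with $f_i(0)=0$, such that, as functions on $P$, the constant $1$ and all the indicators $\one[x_i=s]$, for $i\in[d]$ and $s\in S_i^*$, lie in the linear span of $f_1,\dots,f_d$. We call $(f_1,\dots,f_d)$ a \emph{witness} for $P$.
\end{mydef}

A rigid set cannot contain the origin, where all the $f_i$ vanish. The next lemma is our only direct use of algebraic independence.

\begin{lem}\label{lem:rigid}
Let $\Gamma\subseteq\F^d$ be algebraically generic, and let $\Pi$ be an origin-avoiding hyperplane with $\supp\Pi=[d]$. Then $P=\Gamma\cap\Pi$ is rigid, and $|P|\le2^d$.
\end{lem}

\begin{proof}
Let $\Pi$ have equation $\sum_ja_jx_j=1$. We show that the coordinate functions $f_j=x_j$ form a witness. The equation itself puts the constant $1$ in their span.

Fix $i\in[d]$ and $s\in S_i^*$. The $M$ nonzero elements of the sides generate a field of rational functions over $\mathbb Q$. In characteristic zero, a derivation extends to any larger field (see~\cite[Chapter VIII, \S5]{L02}), so partial differentiation with respect to $s$ extends to a derivation $\partial$ of $\F$. We have $\partial s=1$, while $\partial$ vanishes on $0$ and on the other $M-1$ elements. Applying $\partial$ to the equation $\sum_ja_jx_j=1$, for $x\in P$, gives
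\[ a_i\one[x_i=s]+\sum_j(\partial a_j)x_j=0 . \]
Since $a_i\ne0$, the indicator lies in the span of the coordinate functions, and so $P$ is rigid.

In particular, the indicators span a space of functions on $P$ of dimension at most $d$. Choose a basis of this space consisting of indicators. Their values at $x\in P$ determine the values of all the indicators, and hence determine $x$. Thus $|P|\le2^d$.
\end{proof}

To bound the weight of a rigid set, we need an inequality of LYM type for subset sums. When all $m_i$ equal $1$, it is the inequality of Clifton and Huang~\cite[Theorem 1.3]{CH20}, and the idea of rotating cyclic orders comes from their proof.

\begin{lem}\label{lem:lym}
Let $c_1,\dots,c_d\in\F$, and let $\cA$ be the family of sets $T\subseteq[d]$ with $\sum_{i\in T}c_i=1$. Then
\[ \sum_{T\in\cA}\frac{\pi(T)}{\lambda(T)}\prod_{i\in T}\lambda_i\le1 . \]
\end{lem}

\begin{proof}
Let $T\in\cA$ have size $r$. Call an ordering $(i_1,\dots,i_r)$ of $T$ \emph{good} if none of its proper initial segments is in $\cA$.

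We claim that every cyclic order of $T$ has a good rotation. If not, every position on the cycle is the start of an arc of length less than $r$ with sum $1$. Follow such arcs end to end until a starting position repeats. We obtain some number $\alpha \ge 1$ of arcs that together wind around the cycle exactly $\gamma$ times, for an integer $\gamma$. Comparing lengths gives $\gamma<\alpha$, while adding up the $c_i$ gives $\gamma=\alpha$ in $\F$, a contradiction. So $T$ has at least $(r-1)!$ good orderings.

Given that the set of living coordinates visits $T$, the probability that the elements of $T$ then die in the order $i_r,i_{r-1},\dots,i_1$ is
\[ \prod_{j=1}^r\frac{\lambda_{i_j}}{\lambda_{i_1}+\dots+\lambda_{i_j}}\ge\frac1{(r-1)!\,\lambda(T)}\prod_{i\in T}\lambda_i, \]
since each $\lambda_i$ is at most $1$. If this happens for a good ordering, then $T$ is the last member of $\cA$ to be visited. The term of $T$ in our sum is therefore at most the probability that $T$ is the last member of $\cA$ to be visited, and these events are disjoint.
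\end{proof}

\begin{prop}\label{prop:rigid}
In any grid over $\F$, every rigid set $P$ satisfies $w(P)\le1$.
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$ the grid consists of the origin alone, so $P$ is empty. For $d\ge1$, let $u_i=\one[x_i\ne0]$, and choose a witness $(f_1,\dots,f_d)$ for which $f_i=u_i$ holds for as many $i$ as possible.

Suppose first that $f_i=u_i$ for all $i$. Then, on $P$, every indicator is a linear combination of the $u_i$, so distinct points of $P$ have distinct supports. Moreover, $\sum_ic_iu_i=1$ on $P$ for some $c_1,\dots,c_d\in\F$. By~\eqref{eq:weight} and Lemma~\ref{lem:lym}, we have $w(P)\le1$.

Now suppose that $f_j\ne u_j$ for some $j$. As $u_j$ is a sum of indicators, we can write $u_j=\sum_i\alpha_if_i$ on $P$. If $\alpha_j$ were nonzero, we could replace $f_j$ by $u_j$ without changing the span, contrary to the choice of the witness. So, on $P$, the function $u_j$ lies in the span of $\{f_i:i\ne j\}$.

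For $s\in S_j^*$, let $P_s=\{x\in P:x_j\in\{0,s\}\}$, and let $P_s'$ be its projection to the grid $\Gamma'=\Gamma_{[d]\setminus\{j\}}$. On $P_s$ we have $f_j=f_j(s)u_j$, and so there $f_j$ also lies in the span of $\{f_i:i\ne j\}$. It follows that $(f_i)_{i\ne j}$ is a witness for $P_s'$. By induction, $w'(P_s')\le1$, where $w'$ is the weighting of $\Gamma'$.

Let $X'(t)$ be the projection of $X(t)$ to $\Gamma'$. If $X(t)\in P$, then $X(t)\in P_{\xi_j}$, and hence $X'(t)\in P'_{\xi_j}$. Since $\xi_j$ is independent of the process $X'$, we conclude that
\[ w(P)\le\frac1{m_j}\sum_{s\in S_j^*}w'(P_s')\le1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\Gamma$ be algebraically generic. The weight of an origin-avoiding hyperplane $\Pi$ can be computed in $\Gamma_{\supp\Pi}$, which is also algebraically generic. Lemma~\ref{lem:rigid} and Proposition~\ref{prop:rigid} then give $w(\Pi)\le1$. As $w(\Gamma)=C$, the lower bound follows from~\eqref{eq:duality}.

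For the upper bound, let $k_0$ be a common denominator of the weights~\eqref{eq:weight}. If $k_0$ divides $k$, take $kw(h)$ copies of $\Pi_h$ for each nonzero $h\in\Gamma$. By Proposition~\ref{prop:primal}, this is a $k$-cover, and its size is $kC$.
\end{proof}

\subsection{Adding the two lower bounds}\label{sec:sum}

To prove Theorem~\ref{thm:additive}, we will find a face of the grid that is missed by many hyperplanes of the cover, and apply Theorem~\ref{thm:generic} to that face. We use the Lov\'asz Local Lemma (see~\cite[Lemma 5.1.1]{AS16}) in the following form. Suppose that each of finitely many events $E$ is determined by a set of variables from an independent family, and call two events neighbours if their sets intersect. If there are numbers $y_E\in[0,1)$ with $\PP(E)\le y_E\prod_{E'}(1-y_{E'})$ for all $E$, where the product is over the neighbours of $E$, then with positive probability none of the events occurs.

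\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Let $m=n-1$, $\delta=4m^{-1/3}$ and $\eta=m^{-2/3}=4/(\delta m)$. We may assume $\delta<1/2$, as otherwise~\eqref{eq:additive} is trivial, and then $\eta<1/2$ as well. Let $\cH$ be a $k$-cover of $\Gamma$ of size $N$; its members are always counted with multiplicity. For $D\subseteq[d]$ and $\Pi\in\cH$, write $r_D(\Pi)=|D\cap\supp\Pi|$.

\begin{clm}\label{clm:step}
Every nonempty $D\subseteq[d]$ contains a coordinate $i$ with at least one of the following properties:
\begin{enumerate}[label=(\roman*)]
\item at least $(1-\delta)m$ hyperplanes $\Pi\in\cH$ satisfy $D\cap\supp\Pi=\{i\}$;
\item the sum of $\eta^{r_D(\Pi)}$, over all $\Pi\in\cH$ with $i\in\supp\Pi$ and $r_D(\Pi)\ge2$, exceeds $1/2$.
\end{enumerate}
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:step}]
Suppose not, and consider the points of $\Gamma$ with support $D$. For these points, a hyperplane with $D\cap\supp\Pi=\{i\}$ prescribes a single value of $x_i$. As (i) fails, for each $i\in D$ there is a set $A_i\subseteq S_i^*$ of more than $\delta m$ values that are not prescribed in this way. Choose $x_i\in A_i$ uniformly and independently for $i\in D$, and set $x_i=0$ for $i\notin D$. Then $x$ lies on no $\Pi\in\cH$ with $r_D(\Pi)\le1$.

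Let $\Pi\in\cH$ have $r=r_D(\Pi)\ge2$. The event $x\in\Pi$ is determined by the coordinates in $D\cap\supp\Pi$. By Lemma~\ref{lem:rigid}, applied to the grid on these coordinates, its probability is at most $2^r/(\delta m)^r=\eta^r2^{-r}$. Assign to this event the number $y_\Pi=\eta^r$. As (ii) fails, the product of $1-y_{\Pi'}$ over the events involving any one coordinate is at least $1/2$. The product over all neighbours of our event is therefore at least $2^{-r}$. By the Local Lemma, some choice of $x$ lies on no hyperplane of $\cH$, which is impossible because $x\ne\vec0$.
\end{proof}

Let $\ell=\min\{d,k\}$. Starting from $D=[d]$, repeatedly delete a coordinate given by the claim, until $|D|=\ell$.

Whenever a hyperplane $\Pi$ contributes to the sum in (ii) for the deleted coordinate, $r_D(\Pi)$ drops by one. Its total contribution over all steps is thus at most $\sum_{r\ge2}\eta^r\le2\eta^2$. Hence (ii) holds in at most $4\eta^2N=\delta N/m$ steps, and (i) holds in at least $d-\ell-\delta N/m$ steps.

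In each of the latter steps, $r_D(\Pi)$ drops from one to zero for at least $(1-\delta)m$ hyperplanes. At the end, then, at least $(1-\delta)m(d-\ell)-\delta N$ hyperplanes have support disjoint from $D$. These contain no point supported in $D$, so the remaining hyperplanes induce a $k$-cover of $\Gamma_D$. By Theorem~\ref{thm:generic}, there are at least $kmH_\ell$ of them. We obtain
\[ (1+\delta)N\ge(1-\delta)m(d-\ell+kH_\ell)=(1-\delta)m\sum_{j=1}^d\max\Big\{1,\frac kj\Big\}, \]
and~\eqref{eq:additive} follows since $(1-\delta)/(1+\delta)\ge1-2\delta$.

\medskip

It remains to deduce the asymptotic formula. The sum in~\eqref{eq:additive} falls short of $d+kH_d$ by $\sum_{j\le d}\min\{1,k/j\}$. This is at most $d$, and it is also at most
\[ \sum_{j\le d}\sqrt{k/j}\le2\sqrt{kd}\le\frac{d+kH_d}{\sqrt{H_d}} . \]
The relative error is thus at most $\min\{d/k,H_d^{-1/2}\}$, which tends to zero as $d+k\to\infty$. This gives the lower bound. For the upper bound we use Theorem~\ref{thm:all}(b), noting that $M+kC=m(d+kH_d)$ and that $(M+kC)/C=d/H_d+k\to\infty$.
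\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have found the order of $\cov(\Gamma)$ for all grids in characteristic zero and over prime fields, and obtained sharp results for generic grids. Several questions are left open.

\medskip

In characteristic zero, the limit of $\cov(\Gamma)/(kC)$ as $k\to\infty$ always lies between $\frac17$ and $1$, and it equals $1$ for algebraically generic grids. We made no attempt to optimise the lower constant, and we have not determined the limit for the standard grid, which was singled out in~\cite{BBDB23}.

\begin{ques}
What is the best constant in Theorem~\ref{thm:all}(a)? What is the correct constant for the grid $\{0,1,\dots,n-1\}^d$ when $d\ge3$?
\end{ques}

Our proof that the two lower bounds add up needs long sides, since otherwise Lemma~\ref{lem:rigid} is too weak for the Local Lemma. For generic grids with sides of a fixed size $n$, our results give the asymptotics except when $k\log d$ has the same order as $d$, where they leave a gap of a factor of at most $2+o(1)$.

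\begin{ques}
For a constant $c>0$ and $k=\lfloor cd/\log d\rfloor$, what is the asymptotic value of $\cov(\{0,1\}^d)$ over the reals?
\end{ques}

Finally, in characteristic $p$, Theorems~\ref{thm:all} and~\ref{thm:fields} give the order of $\cov(\Gamma)$ if the field is prime or if $C=O(p)$. Beyond this, the answer no longer depends only on the field and the side lengths. For example, if all the sides lie in a small subfield, then the upper bound of Theorem~\ref{thm:fields} applies with $q$ equal to the order of that subfield.

\begin{ques}
Which additive properties of the sets $S_i$ determine the order of $\cov(\Gamma)$ over large fields of small characteristic?
\end{ques}

\end{document}
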